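# Exact clock signals and a sharp Boltzmann bound for non-relativistic cosmological colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cosmological collider signal of a heavy spectator whose squared frequency is a polynomial of degree $2z$ in momentum. For the tilted ghost ($z=2$) we obtain the amplitude and phase of the bispectrum clock as a convergent series, at leading order in the mixing and for every principal-series mass, tilt and ghost scale $M$. The known template is the limit $H/M\to0$ of this series. At large mass the exponential suppression is governed by the Landau critical velocity of the spectator, and it changes form when that velocity exceeds the speed of the inflaton. For any $z\geq2$ and non-negative coefficients, we prove that the oscillating part of the inflaton–spectator correlator is bounded by a multiple of $e^{-\pi\mu_e/2z}$, where $\mu_e$ is the clock frequency. The bound holds to all orders in the mixing, and its exponent is optimal. Positivity is essential: a stable tilted ghost with a negative quadratic term can escape exponential suppression altogether.

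## 1 Introduction

A particle of mass $m>3H/2$ coupled to the inflaton makes the squeezed bispectrum oscillate in the logarithm of the momentum ratio [1, 2]. The frequency $\mu=\sqrt{m^2/H^2-9/4}$ measures the mass, and the amplitude is normally of order $e^{-\pi\mu}$. How far this exponent can be lowered decides which masses are observable.

Several mechanisms lower it. A chemical potential supplies energy to the heavy field [3]. With linear dispersion relations, a slow inflaton halves the exponent [4–7], and so does strong quadratic mixing [8, 9]. The strongly mixed system has also been solved for unequal sound speeds [10].

Nonlinear dispersion offers another route. Ferreira, Falciano and Pimentel showed that a spectator with $\omega^2=m^2+p^4/M^2$ gives an enhanced signal [11]. Ferreira and Falciano [12] added the term $\beta p^2$ of tilted ghost inflation [13]. They found a clock that scales at large mass as $e^{-\pi\mu/2-\pi\lambda}$, with $\lambda=\beta/4\gamma$ and $\gamma=H/M$, and they asked whether higher powers of momentum weaken the suppression further. They later solved the bootstrap equations of the untilted quartic model [14].

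The template of Ref. [12] uses the late-time form of the spectator propagator at both vertices. The squeezed limit justifies this at the cubic vertex. It does not justify it at the mixing vertex, where the spectator and the inflaton carry the same momentum. Here we keep the full mode function and obtain three results.

First, the clock coefficient $\mathcal C$ is fixed by two Bogoliubov coefficients and one overlap integral. For the tilted ghost we evaluate all three exactly.

Second, at large mass the tilted-ghost signal is controlled by the smallest phase velocity $v$ of the spectator. For $|\lambda|<\mu/2$,

$$
\boxed{\;|\mathcal C|\propto\mu\,\exp\left[-\frac1{2\gamma}\int_{-v}^{\min(v,1)}\sqrt{v^2-c^2}\,dc\right],\qquad v^2=\beta+2\gamma\mu .\;}
\tag{1.1}
$$

The exponent of Ref. [12] is recovered only for $v<1$. For $v>1$ the signal is exponentially larger.

Third, we answer the question about higher powers. Let $\mathcal D$ be the oscillating part of the inflaton–spectator correlator, normalized as in Eq. (3.2). For every dispersion relation of degree $2z\geq4$ with non-negative coefficients, and every mixing $\rho$,

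$$
\boxed{\;|\mathcal D|\le 6\,z^{3/2}\,e^{-\pi\mu_e/2z},\qquad \mu_e\equiv\sqrt{\mu^2+\rho^2/H^2}\ \ge z .\;}
\tag{1.2}
$$

The exponent cannot be improved. Table 1 collects these results.

| Spectator | Regime | Exponential factor |
|---|---|---|
| Relativistic [1] | equal speeds, weak mixing | $e^{-\pi\mu}$ |
| Tilted ghost [12] | $\gamma\to0$ | $e^{-\pi\mu/2-\pi\lambda}$ |
| Tilted ghost | $v<1$ | the same, with a new prefactor and phase |
| Tilted ghost | $v>1$ | Eq. (1.1) |
| Lifshitz, $\omega^2-m^2\propto p^{2z}$ | small gradient term | $e^{-\pi\mu/z}$ |
| Degree $2z$, non-negative coefficients | any scales, any mixing | at most $e^{-\pi\mu_e/2z}$ |

*Table 1. Large-mass suppression. The first five rows refer to the bispectrum at weak mixing, and the last to $\mathcal D$.*

**Outline:** Section 2 sets up the model. Section 3 gives the exact clock coefficient. Section 4 describes the large-mass behavior and the bound. The derivations are in Appendices A–C.

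**Notation and Conventions:** We write $x=-k\eta=k/aH$, $\theta=x\,\partial_x$ and $\hat\rho=\rho/H$. A prime on a correlator removes the momentum-conserving delta function. We assume $\mu>0$ throughout. The coefficient $\beta$ carries a sign, so that $\lambda$ is the signed tilt of Ref. [12].

## 2 The Model

On a de Sitter background, the inflaton fluctuation $\varphi$ and the spectator $\sigma$ have the action

$$
S=\int dt\,d^3x\,a^3\left[\frac{\dot\varphi^2}2-\frac{(\nabla\varphi)^2}{2a^2}+\frac{\dot\sigma^2}2-\frac12\sigma\,(m^2+H^2V)\,\sigma+\rho\,\dot\varphi\sigma+g\,\dot\varphi^2\sigma\right].
\tag{2.1}
$$

The operator $V$ multiplies a Fourier mode by a real polynomial,

$$
V(x)=\sum_{j=1}^{z}b_jx^{2j},\qquad z\ge2,\qquad b_z>0 .
\tag{2.2}
$$

The interactions are those of Ref. [12]. An inflaton sound speed $c_s$ is restored, up to overall normalizations, by $b_j\to b_j/c_s^{2j}$.

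### 2.1 Mixed Modes

Write $(\varphi_k,\sigma_k)=Hk^{-3/2}x^{3/2}(F,\chi)$. The linear equations of motion become

$$
\left(\theta+\tfrac32\right)F=\Pi+\hat\rho\chi,\qquad
\left(\theta-\tfrac32\right)\Pi=-x^2F,\qquad
\left(\theta^2+\mu_e^2+V\right)\chi=-\hat\rho\,\Pi ,
\tag{2.3}
$$

where the first equation defines the rescaled momentum $\Pi$.

At large $x$ the solutions behave as powers of $x$ times $e^{\pm ix}$ or $\exp(\pm i\int\sqrt V\,dx/x)$. The vacuum is defined by the two solutions with the upper sign. They decay exponentially along every ray

$$
x=re^{i\vartheta},\qquad 0<\vartheta\le\pi/2z .
\tag{2.4}
$$

Up to a phase, exactly one unit-norm combination of them has $\varphi_k\to0$ at late times (Appendix A.1). We call it the *heavy mode*. Its spectator component behaves as

$$
\chi\;\xrightarrow{x\to0}\;\frac{A\,x^{i\mu_e}+B\,x^{-i\mu_e}}{\sqrt{2\mu_e}},\qquad |A|^2-|B|^2=1 .
\tag{2.5}
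$$

For $\rho=0$ this is the free spectator mode, and $|B|^2$ is its occupation number.

### 2.2 Tilted-Ghost and Lifshitz Modes

Two free modes are known in closed form. The tilted ghost has $V=\beta x^2+\gamma^2x^4$, and its mode is a Whittaker function [12, 15, 16]:

$$
\chi=\frac{e^{-\pi\lambda/2}}{\sqrt{2\gamma}\,x}\,W_{i\lambda,\,i\mu/2}(-i\gamma x^2).
\tag{2.6}
$$

The mode printed in Ref. [12] is the complex conjugate of this one, up to a sign. Positive frequency corresponds to $e^{+i\gamma x^2/2}$, as in Ref. [14]. The small-argument expansion of $W$ gives

$$
A=\sqrt\mu\;e^{-\frac{i\pi}4-\frac{\pi\lambda}2+\frac{\pi\mu}4}\,\frac{\gamma^{i\mu/2}\,\Gamma(-i\mu)}{\Gamma(\frac12-i\lambda-\frac{i\mu}2)},\qquad
B=\sqrt\mu\;e^{-\frac{i\pi}4-\frac{\pi\lambda}2-\frac{\pi\mu}4}\,\frac{\gamma^{-i\mu/2}\,\Gamma(i\mu)}{\Gamma(\frac12-i\lambda+\frac{i\mu}2)},
\tag{2.7}
$$

and therefore

$$
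|A|^2=\frac{e^{-2\pi\lambda}+e^{\pi\mu}}{2\sinh\pi\mu},\qquad |B|^2=\frac{e^{-2\pi\lambda}+e^{-\pi\mu}}{2\sinh\pi\mu}.
\tag{2.8}
$$

The Lifshitz spectator has $V=\gamma^2x^{2z}$, for which

$$
\chi=\frac1{\sqrt{\pi z}}\,K_{i\mu/z}\!\left(-\frac{i\gamma x^z}z\right),\qquad \left|\frac BA\right|=e^{-\pi\mu/z}.
\tag{2.9}
$$

## 3 Cosmological Collider

### 3.1 Linear Mixing

A long mode imprints the clock on shorter ones through the correlator of $\sigma$ with the late-time inflaton. Define the overlap of the heavy mode with an inflaton wave,

$$
J=\int_0^{\infty e^{i\vartheta}}dx\;x^{-1/2}e^{ix}\chi(x),
\tag{3.1}
$$

along any ray (2.4). Appendix A.1 shows that, for every $V$ and to all orders in $\rho$,

$$
\frac{\langle\sigma_{\mathbf k}(\eta)\varphi_{-\mathbf k}(0)\rangle'}{\langle\varphi_{\mathbf k}(0)\varphi_{-\mathbf k}(0)\rangle'}
=-\hat\rho\,x^{3/2}\left(\mathcal D\,x^{i\mu_e}+{\rm c.c.}\right)+O(x^2),\qquad
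\boxed{\;\mathcal D=\frac{i\,(AJ^*-B^*J)}{\sqrt{2\mu_e}}\;}
\tag{3.2}
$$

### 3.2 Soft and hard contributions

We now work to first order in $\rho$ and $g$, so that $\chi$ is the free mode. Define the shape by $\langle\zeta^3\rangle'=(2\pi)^4P_\zeta^2\,S/(k_1k_2k_3)^2$, with $\zeta=2\pi\sqrt{P_\zeta}\,\varphi/H$. For all triangles (Appendix A.2),

$$
S=\frac{g\rho}{4\pi\sqrt{P_\zeta}}\,\frac{k_1k_2}{k_3^2}\,{\rm Im}\,\mathcal I\!\left(\frac{k_1+k_2}{k_3}\right)+2\ {\rm perm.},\qquad
\mathcal I(u)=\int_0^{\infty e^{-i\vartheta}}\!dx\;x^{3/2}e^{-iux}\,\mathcal G(x).
\tag{3.3}
$$

The function $\mathcal G$ is fixed by $\mathcal D$:

$$
\mathcal G=\mathcal D\,x^{i\mu}\sum_{n\ge0}h_nx^{2n}+\mathcal D^*x^{-i\mu}\sum_{n\ge0}h_n^*x^{2n}+x^{1/2}\sum_{n\ge0}\ell_nx^n .
\tag{3.4}
$$

The three power series are entire. Their coefficients follow from $h_0=1$ and

$$
4n(n+i\mu)\,h_n=-\sum_jb_jh_{n-j},\qquad
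\left[(n+\tfrac12)^2+\mu^2\right]\ell_n=\frac{(-i)^n}{n!}-\sum_jb_j\ell_{n-2j},
\tag{3.5}
$$

where coefficients with a negative index vanish.

In the squeezed limit $u=(k_1+k_2)/k_3\to\infty$, the two hard channels and the $\ell_n$ terms give a non-oscillating background of order $1/u$. The remaining terms give the clock,

$$
S=\frac{g\rho}{8\pi\sqrt{P_\zeta}}\,\frac{|\mathcal C|}{\sqrt u}\cos\left(\mu\log u-\arg\mathcal C\right)+O(u^{-1}),\qquad
\mathcal C=\Gamma\!\left(\tfrac52+i\mu\right)\sin\!\left(\tfrac\pi4+\tfrac{i\pi\mu}2\right)\mathcal D .
\tag{3.6}
$$

Since $|\Gamma(\frac12+i\mu)\sin(\frac\pi4+\frac{i\pi\mu}2)|^2=\pi/2$, the moduli obey

$$
|\mathcal C|^2=\frac\pi2\left(\mu^2+\tfrac14\right)\left(\mu^2+\tfrac94\right)|\mathcal D|^2 .
\tag{3.7}
$$

Any exponential suppression of the bispectrum therefore resides in $\mathcal D$.

### 3.3 The exact clock coefficient

On the ray $\vartheta=\pi/2z$, the free mode decays like $\exp(-\sqrt{b_z}\,r^z/z)$ to leading order in the exponent. Since $z\ge2$, the integral $\int dr\,r^{-1/2}e^{r}|\chi|$ is finite. We may therefore expand $e^{ix}$ in Eq. (3.1) and obtain an absolutely convergent series,

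$$
J=\sum_{n=0}^\infty\frac{i^n}{n!}\,\widetilde\chi\!\left(n+\tfrac12\right),\qquad
\widetilde\chi(s)=\int_0^{\infty e^{i\pi/2z}}dx\,x^{s-1}\chi(x).
\tag{3.8}
$$

For the tilted ghost, the substitution $t=-i\gamma x^2$ turns $\widetilde\chi$ into a tabulated integral of $W$ [17, Eq. 13.23.4]:

$$
\boxed{\;\widetilde\chi(s)=\frac{e^{-\pi\lambda/2+i\pi(s-1)/4}}{2\sqrt2\,\gamma^{s/2}}\,
\frac{\Gamma(\frac{s+i\mu}2)\,\Gamma(\frac{s-i\mu}2)}{\Gamma(\frac{s+1}2-i\lambda)}\;
{}_2F_1\!\left(\tfrac{s+i\mu}2,\tfrac{s-i\mu}2;\tfrac{s+1}2-i\lambda;\tfrac12\right)\;}
\tag{3.9}
$$

Together with Eqs. (2.7), (3.2) and (3.6), this gives the amplitude and phase of the clock for all $\mu>0$, all $\gamma>0$ and all real $\lambda$. For the Lifshitz spectator one finds in the same way [17, Eq. 10.43.19]

$$
\widetilde\chi(s)=\frac{e^{i\pi s/2z}}{4z\sqrt{\pi z}}\left(\frac{2z}\gamma\right)^{s/z}\Gamma\!\left(\frac{s+i\mu}{2z}\right)\Gamma\!\left(\frac{s-i\mu}{2z}\right).
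\tag{3.10}
$$

To recover the known template, note that at fixed $\mu$ and $\lambda$ the mode (2.6) depends only on $\sqrt\gamma\,x$. On the ray it differs from its late-time form by at most a constant times $\gamma|x|^2$. Hence

$$
J=\frac{Aj_++Bj_-}{\sqrt{2\mu}}+O(\gamma),\qquad j_\pm=e^{i\pi/4\mp\pi\mu/2}\,\Gamma\!\left(\tfrac12\pm i\mu\right).
\tag{3.11}
$$

Substitution gives $\mathcal C=\mathcal C_0+O(\gamma)$, with

$$
\mathcal C_0=\frac{\Gamma(\frac52+i\mu)}{2\mu}\left[AB^*(1+i\sinh\pi\mu)\,\Gamma(\tfrac12+i\mu)+\frac{\Gamma(\frac12-i\mu)}2\left(\frac{1+e^{-2\pi\lambda}\cosh\pi\mu}{\sinh\pi\mu}+i\right)\right].
\tag{3.12}
$$

The coefficient of Ref. [12] is exactly $\mathcal C_+^{\rm TG}=2^{-5/2}(2\gamma)^{-i\mu}\,\mathcal C_0$. The error term in Eq. (3.11) is not uniform in the mass, and we now turn to its effect.

## 4 Phenomenology

### 4.1 Large mass and the critical velocity

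Let $\mu\to\infty$ with $\beta$ and $\kappa\equiv\gamma\mu\simeq m/M$ fixed. The Landau critical velocity $v$ of the tilted ghost is its smallest phase velocity,

$$
v^2=\min_{x>0}\frac{\mu^2+V(x)}{x^2}=\beta+2\kappa .
\tag{4.1}
$$

We take $|\beta|<2\kappa$, or $|\lambda|<\mu/2$. At large mass this is the regime without real turning points identified in Ref. [12]. Appendix C shows that

$$
|\mathcal C|=\frac{\pi\mu}2\,\mathcal T\,e^{-\Sigma}\left[1+O(\mu^{-1})\right],
\tag{4.2}
$$

uniformly on compact parameter sets with $v\ne1$. With $R=\sqrt{1-\beta+2\kappa}$, the exponent and the prefactor are

$$
\begin{aligned}
v<1:\quad&\Sigma=\frac{\pi v^2}{4\gamma}=\frac{\pi\mu}2+\pi\lambda, &\qquad \mathcal T^2&=\frac12\left(\frac1R+\frac1{\sqrt{1-v^2}}\right),\\
v>1:\quad&\Sigma=\frac1{4\gamma}\left[v^2\left(\frac\pi2+\arcsin\frac1v\right)+\sqrt{v^2-1}\right], & \mathcal T^2&=\frac{\sqrt\kappa}{R\sqrt{v^2-1}} .
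\end{aligned}
\tag{4.3}
$$

The two exponents are the two cases of Eq. (1.1).

**Below the threshold.** For $v<1$ the dispersion curves of the two fields cross. A spectator quantum can then convert resonantly into an inflaton, and the only exponential cost is the production amplitude $|B|$. The template (3.12) has the right exponent, but it misses a prefactor and a phase:

$$
\frac{\mathcal C}{\mathcal C_0}=\mathcal T\,e^{-i\mu\Theta}\left[1+O(\mu^{-1})\right],\qquad
\Theta=\int_1^\infty dc\left[\frac1c-\frac2{\sqrt{c^2-\beta+2\kappa}+\sqrt{c^2-\beta-2\kappa}}\right].
\tag{4.4}
$$

For small $\beta$ and $\kappa$ the missing phase is $-\mu\Theta\simeq\gamma\lambda\mu+\gamma^2\mu^3/8$. It can be of order one even when $m\ll M$.

**Above the threshold.** For $v>1$ the curves do not cross, and $\Sigma$ falls below $\pi\mu/2+\pi\lambda$. At zero tilt, $\Sigma/\mu$ equals $\pi/2$ for $\kappa<1/2$, is about $1.26$ at $\kappa=2$, and tends to $\pi/4$ as $\kappa\to\infty$.

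The response to the tilt also changes. Differentiating $\Sigma$ with respect to $\lambda$ gives, at fixed $\lambda$ and $\kappa>1/2$,

$$
\lim_{\mu\to\infty}\left|\frac{\mathcal C(\lambda)}{\mathcal C(0)}\right|=\exp\left[-\lambda\left(\frac\pi2+\arcsin\frac1{\sqrt{2\kappa}}\right)\right].
\tag{4.5}
$$

This replaces the plateau $e^{-\pi\lambda}$ of Ref. [12]. For a slow inflaton the threshold moves to $v=c_s$. At zero tilt this means $m\simeq c_s^2M/2$, which can lie far below the ghost scale.

### 4.2 A sharp bound on the Boltzmann factor

Suppose now that all $b_j\ge0$, with $z\geq2$ and $\rho$ arbitrary. Appendix B proves three statements.

**(i)** The heavy mode obeys

$$
|B|^2\le\frac1{e^{2\pi\mu_e/z}-1},
\tag{4.6}
$$

with equality only for the unmixed Lifshitz spectator.

**(ii)** For $\mu_e\ge z$, the bound (1.2) holds. Its constant does not depend on the $b_j$, on $\rho$ or on $c_s$. At leading order in the mixing, Eq. (3.7) then gives

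$$
|\mathcal C|\le8\,z^{3/2}\left(\mu^2+\tfrac94\right)e^{-\pi\mu/2z}.
\tag{4.7}
$$

**(iii)** The exponent is optimal. For each $z$ there are constants $\Lambda,C>0$ such that the Lifshitz spectator with $\gamma=\Lambda\mu$ and $\rho\to0$ has $|\mathcal D|\ge C\mu^{-3/2}e^{-\pi\mu/2z}$ for all $\mu\ge z$.

Higher powers also help when the gradient term is small. As $\gamma\to0$, the argument leading to Eq. (3.11) applies to the Lifshitz mode. Taking $\mu$ large afterwards gives

$$
|\mathcal C|\simeq\frac{\pi\mu}2\,e^{-\pi\mu/z}.
\tag{4.8}
$$

For $z=3$ this is already weaker than the half-Boltzmann suppression of Refs. [4–9]. Statement (ii) shows that no choice of non-negative coefficients or mixing can lower the exponent in Eq. (4.8) by more than a further factor of two.

The sign condition cannot be dropped. Consider the tilted ghost at $\lambda=-\mu/2$, where $v=0$. Its squared frequency is

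$$
m^2+H^2V=H^2\left[(\gamma x^2-\mu)^2+\tfrac94\right]>0,
\tag{4.9}
$$

so there is no tachyonic phase. Yet Eq. (2.8) gives $|B|^2=\coth\pi\mu$. Using $|AJ^*-B^*J|\ge(|A|-|B|)|J|$ and Eq. (C.5), we find

$$
|\mathcal C|\ge(\sqrt2-1)\,\frac{\pi\mu}2\,\mathcal T\left[1+O(\mu^{-1})\right],\qquad \mathcal T^2=\frac12+\frac1{2\sqrt{1+4\kappa}} .
\tag{4.10}
$$

The signal has no exponential suppression, for any fixed $m/M$. The price is a tuning of $\lambda$ to within order one of $-\mu/2$.

### 4.3 Comparison with the literature

Whittaker modes for quartic dispersion, and their pair-creation rates, were obtained by Macher and Parentani [15] and by Busch and Parentani [16]. The template of Ref. [12] is Eq. (3.12). The untilted quartic model of Refs. [11, 14] is the case $z=2$ of Eq. (3.10), and the fourth-order equation used in Appendix C is a tilted analogue of the homogeneous bootstrap equation studied there. Saddle-point methods for linear dispersion relations were developed in Ref. [7].

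For linear dispersion, Garcia-Saenz, Lu and Renaux-Petel fixed the exponentially small coefficients at any mixing by combining a reflection of conformal time with the commutation relations [9]. Appendix A.1 uses the commutation relations in a similar way. For $z\geq2$, however, the relevant rotation is by $\pi/z$, and it is not a symmetry once $V$ has several terms or $\rho\ne0$. We replace the symmetry by an inequality, obtained from Green's identity on a complex ray, a classical tool for differential equations [18].

## 5 Conclusions

We have computed the tilted-ghost clock without the late-time approximation at the mixing vertex. The exact result contains the earlier template as a limit. It also reveals a threshold, where the critical velocity of the spectator equals the inflaton speed, beyond which the exponent itself changes. For dispersion relations of degree $2z$ with non-negative coefficients, the weakest possible suppression of the inflaton–spectator clock is $e^{-\pi\mu_e/2z}$, at any mixing.

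These statements have limits. The bispectrum formulas are of first order in $\rho$. At finite $\rho$ we bound the long-mode factor $\mathcal D$, but not the response of the short modes that multiplies it. Equation (4.2) excludes $v=1$ and $|\lambda|\ge\mu/2$, although the series (3.8) remains valid there.

We have also taken the dispersion relation at face value. For $c_s=1$, the region $v>1$ requires $m$ comparable to $M$ or larger, and the family in statement (iii) requires a large gradient term. Operators omitted from Eq. (2.1) may matter in both cases. Loop corrections and backreaction near $\lambda=-\mu/2$ remain to be studied.

## Appendix A: Schwinger–Keldysh Computations

### A.1 The long mode at any mixing

For two solutions $U$ and $\widetilde U$ of Eq. (2.3), the form

$$
\Omega(U,\widetilde U)=F\widetilde\Pi-\Pi\widetilde F+\chi\,\theta\widetilde\chi-\widetilde\chi\,\theta\chi
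\tag{A.1}
$$

is independent of $x$. The commutation relations state that a basis $U_1,U_2$ of positive-frequency solutions can be chosen with $\Omega(U_I^*,U_K)=i\delta_{IK}$ and $\Omega(U_I,U_K)=0$.

Near $x=0$ every solution has the Frobenius form

$$
F=\mathsf f\,x^{-3/2}+O(1),\qquad
\Pi=\mathsf f\,x^{1/2}+\mathsf p\,x^{3/2}+O(x^2),\qquad
\chi=\mathsf s_+x^{i\mu_e}+\mathsf s_-x^{-i\mu_e}+O(x^{1/2}).
\tag{A.2}
$$

In terms of these data,

$$
\Omega(U,\widetilde U)=\mathsf f\,\widetilde{\mathsf p}-\mathsf p\,\widetilde{\mathsf f}+2i\mu_e\left(\mathsf s_-\widetilde{\mathsf s}_+-\mathsf s_+\widetilde{\mathsf s}_-\right).
\tag{A.3}
$$

A unitary change of basis sets $\mathsf f_2=0$. Then $U_2$ is the heavy mode, and its normalization gives $|A|^2-|B|^2=1$.

We must have $\mathsf f_1\neq0$. Otherwise $\Omega(U_1,U_2)=0$ would make the two pairs $(\mathsf s_+,\mathsf s_-)$ proportional, and a nonzero positive-frequency solution would have zero norm. This also shows that the heavy mode is unique up to a phase.

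Only $U_1$ contributes to $\varphi_k(0)$, so the ratio in Eq. (3.2) equals $x^{3/2}\chi_1/\mathsf f_1$. Let $\mathsf s_\pm$ now denote the data of $U_1/\mathsf f_1$. The conditions $\Omega(U_1,U_2)=\Omega(U_1^*,U_2)=0$ read

$$
\mathsf s_-A-\mathsf s_+B=\mathsf s_+^*A-\mathsf s_-^*B=\frac{i\,\mathsf p_2}{\sqrt{2\mu_e}} .
\tag{A.4}
$$

The difference $\delta=\mathsf s_--\mathsf s_+^*$ satisfies $\delta A=-\delta^*B$, so it vanishes because $|A|>|B|$. Solving Eq. (A.4) together with its conjugate gives

$$
\mathsf s_+=-\frac{i\,(A\,\mathsf p_2^*-B^*\mathsf p_2)}{\sqrt{2\mu_e}} .
\tag{A.5}
$$

It remains to find $\mathsf p_2$. For the heavy mode, $w=x^{-1/2}\Pi$ has $w(0)=0$ and $w'(0)=\mathsf p_2$. The first two equations in (2.3) give

$$
w''+w=-\hat\rho\,x^{-1/2}\chi .
\tag{A.6}
$$

Multiplying by $e^{ix}$ and integrating along the ray yields $\mathsf p_2=\hat\rho J$. This proves Eq. (3.2).

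### A.2 The exchange diagram

We use the diagrammatic rules and the mixed propagator of Ref. [19]. The external legs satisfy $\partial_\eta K_\pm=(H^2/2k)\,\eta\,e^{\pm ik\eta}$. Attaching one of them to the spectator propagator $G_{ab}$ gives

$$
\rho\sum_{b=\pm}ib\int d\eta'\,a^3\,G_{+b}(\eta,\eta')\,\partial_{\eta'}K_b=-\frac{\rho H}{2k^3}\,x^{3/2}\,\mathcal G(x),
\tag{A.7}
$$

$$
\mathcal G=i\chi(x)\int_x^\infty\frac{dy}{\sqrt y}\,e^{-iy}\chi^*(y)+i\chi^*(x)\int_0^x\frac{dy}{\sqrt y}\,e^{-iy}\chi(y)-i\chi^*(x)\,J .
\tag{A.8}
$$

The Wronskian $\chi^*\theta\chi-\chi\,\theta\chi^*=i$ implies

$$
(\theta^2+\mu^2+V)\,\mathcal G=x^{1/2}e^{-ix}.
$$

As $x\to0$ we have $\mathcal G=i(\chi J^*-\chi^*J)+O(x^{1/2})$, in agreement with Eq. (3.2). The Frobenius method now gives Eqs. (3.4) and (3.5). The series are entire because the equation has no finite singular point other than $x=0$.

Attaching the two remaining legs, with symmetry factor two, and adding the conjugate branch gives

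$$
\langle\varphi_{\mathbf k_1}\varphi_{\mathbf k_2}\varphi_{\mathbf k_3}\rangle'=\frac{g\rho H^3}{2k_1k_2k_3^4}\,{\rm Im}\,\mathcal I\!\left(\frac{k_1+k_2}{k_3}\right)+2\ {\rm perm.},
\tag{A.9}
$$

which is Eq. (3.3).

On the ray $\arg x=-\vartheta$, the continuation of $\chi^*$ is the decaying free solution, and $\mathcal G$ is bounded. Watson's lemma therefore applies at large $u$. The leading terms follow from

$$
\int_0^{\infty e^{-i\vartheta}}dx\,x^{3/2\pm i\mu}e^{-iux}=\Gamma\!\left(\tfrac52\pm i\mu\right)e^{-5i\pi/4\pm\pi\mu/2}\,u^{-5/2\mp i\mu}.
\tag{A.10}
$$

They combine into ${\rm Im}\,\mathcal I=2\,{\rm Re}\,[\mathcal C\,u^{-5/2-i\mu}]+O(u^{-3})$. In the two hard channels $\mathcal I$ is evaluated near $u=1$, where it is analytic, and the prefactor is $O(k_3/k_1)$. This gives Eq. (3.6).

## Appendix B: Proof of the bound

### B.1 The flux identity

Evaluate the heavy mode on the ray $x=e^{\tau+i\vartheta}$, with $r=e^\tau$, and define $\mathcal F={\rm Im}\,(F^*\Pi+\chi^*\theta\chi)$. Here the star denotes the complex conjugate of the value on the ray. When Eq. (2.3) is used to differentiate $\mathcal F$, the terms containing $\hat\rho$ cancel, leaving

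$$
\partial_\tau\mathcal F=-{\rm Im}(x^2)\,|F|^2-{\rm Im}\,V(x)\,|\chi|^2 .
\tag{B.1}
$$

The flux vanishes as $\tau\to+\infty$. As $\tau\to-\infty$, the product $F^*\Pi$ vanishes because $\mathsf f_2=0$, and Eq. (2.5) fixes the remaining term. Hence

$$
\frac{|A|^2e^{-2\mu_e\vartheta}-|B|^2e^{2\mu_e\vartheta}}2=\int d\tau\left[r^2\sin2\vartheta\;|F|^2+\sum_jb_jr^{2j}\sin(2j\vartheta)\,|\chi|^2\right].
\tag{B.2}
$$

If $b_j\ge0$ and $\vartheta\le\pi/2z$, every term on the right is non-negative. The choice $\vartheta=\pi/2z$ gives $|B/A|\le e^{-\pi\mu_e/z}$, which is Eq. (4.6).

Equality requires $F\equiv0$ and $b_j=0$ for $j<z$. If $F\equiv0$, then $\Pi\propto x^{3/2}$ must vanish in order to decay, and the first equation in (2.3) forces $\rho=0$. Equation (2.9) gives the converse. This proves (i).

### B.2 The overlap

Let $\mu_e\ge z\ge2$, and choose

$$
\vartheta=\frac\pi{2z}\left(1-\frac1{2\mu_e}\right),\qquad \varepsilon=|A|\,e^{-\mu_e\vartheta}.
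\tag{B.3}
$$

The inequality $\sin y\ge\frac2\pi\min(y,\pi-y)$ on $[0,\pi]$ gives $\sin2j\vartheta\ge1/\mu_e$ for $1\le j\le z$, and $\sin\vartheta\ge1/2z$. Equation (B.2) then implies

$$
|B|\,e^{\mu_e\vartheta}\le\varepsilon,\qquad
\int d\tau\left[r^2|F|^2+V(r)|\chi|^2\right]\le\frac{\mu_e\varepsilon^2}2 .
\tag{B.4}
$$

The second equation in (2.3) integrates to $\Pi=x^{3/2}\int_\tau^\infty d\tau'\,x'^{1/2}F$. By the Cauchy–Schwarz inequality,

$$
|\Pi|\le r\,\varepsilon\sqrt{\mu_e/2}.
\tag{B.5}
$$

The third equation in (2.3) integrates to

$$
\chi(\tau)=\chi_0(\tau)-\frac1{\mu_e}\int_{-\infty}^\tau d\tau'\,\sin[\mu_e(\tau-\tau')]\left(V\chi+\hat\rho\,\Pi\right),
\tag{B.6}
$$

where $\chi_0$ is the late-time form (2.5). By Eq. (B.4), $|\chi_0|\le\varepsilon\sqrt{2/\mu_e}$.

We split the ray into two regions. Where $V(r)\le\mu_e^2$, we use

$$
|V(x)|\le V(r),\qquad \int_{-\infty}^\tau V(r')\,d\tau'\le \frac{V(r)}2,\qquad |\hat\rho|\le\mu_e .
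$$

Equations (B.4)–(B.6) and Cauchy–Schwarz give

$$
|\chi|\le\varepsilon\left(\sqrt{\frac2{\mu_e}}+\frac{\sqrt{\mu_e}}2+r\sqrt{\frac{\mu_e}2}\right)\le\varepsilon\sqrt{\mu_e}\,(2+r).
\tag{B.7}
$$

Where $V(r)>\mu_e^2$, Eq. (B.4) directly gives $\int d\tau\,|\chi|^2\le\varepsilon^2/2\mu_e$.

Now insert these estimates in $|J|\le\int d\tau\,r^{1/2}e^{-r/2z}|\chi|$, using Cauchy–Schwarz once more in the second region:

$$
|J|\le\varepsilon\sqrt{2\pi\mu_e}\left(2z^{1/2}+z^{3/2}\right)+\varepsilon\sqrt{\frac z{2\mu_e}}\le5.2\,z^{3/2}\sqrt{\mu_e}\;\varepsilon .
\tag{B.8}
$$

Finally, $\varepsilon\le|A|\,e^{\pi/8}e^{-\pi\mu_e/2z}$, and (i) gives $|A|(|A|+|B|)\le(1-e^{-\pi})^{-1}$. Therefore

$$
|\mathcal D|\le\frac{(|A|+|B|)\,|J|}{\sqrt{2\mu_e}}\le\frac{5.2\,e^{\pi/8}}{\sqrt2\,(1-e^{-\pi})}\,z^{3/2}e^{-\pi\mu_e/2z}<6\,z^{3/2}e^{-\pi\mu_e/2z}.
\tag{B.9}
$$

This proves (ii).

### B.3 Optimality

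Let $T_n$ be the terms of the series (3.8) for the Lifshitz mode, with $\gamma=\Lambda\mu$ and $\mu\geq z$. Stirling's formula gives $|\Gamma(s+\frac1{2z})/\Gamma(s)|\le C_1|s|^{1/2z}$ for ${\rm Re}\,s>0$ and $|s|\ge\frac12$. By Eq. (3.10),

$$
\left|\frac{T_{n+1}}{T_n}\right|\le\frac{C_1^2}{n+1}\left(\frac{n+\frac12+\mu}\gamma\right)^{1/z}\le C_1^2\left(\frac2\Lambda\right)^{1/z}.
\tag{B.10}
$$

Choose $\Lambda$ so that the right-hand side is at most $1/3$. Then $|J|\ge|T_0|/2$.

Stirling's formula also gives $|T_0|\ge C_2\,\mu^{-1}e^{-\pi\mu/2z}$, with $C_2>0$ depending only on $z$ and $\Lambda$. Since $|A|-|B|\geq1-e^{-\pi}$, statement (iii) follows from $|\mathcal D|\ge(|A|-|B|)|J|/\sqrt{2\mu}$.

## Appendix C: Large-mass limit

### C.1 An equation for the overlap

For the tilted ghost, define $\mathcal J(c)=\int dx\,x^{-1/2}e^{icx}\chi$ along $\arg x=\pi/4$. This function is entire, and $J=\mathcal J(1)$. Under the integral, $\theta\to-(c\,\partial_c+\frac12)$ and $x\to-i\partial_c$. The mode equation becomes

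$$
\mathcal L\mathcal J\equiv\gamma^2\mathcal J''''+\left[(c^2-\beta)\mathcal J'\right]'+\left(\mu^2+\tfrac14\right)\mathcal J=0 .
\tag{C.1}
$$

Watson's lemma supplies the boundary condition, which may be differentiated term by term:

$$
\mathcal J\sim\frac{Aj_+\,c^{-1/2-i\mu}+Bj_-\,c^{-1/2+i\mu}}{\sqrt{2\mu}},\qquad c\to+\infty .
\tag{C.2}
$$

By Eq. (2.8), $|Aj_+/Bj_-|^2\le e^{-2\pi\mu}+e^{-\pi(\mu-2\lambda)}$. The first term in Eq. (C.2) is therefore exponentially smaller than the second when $\beta<2\kappa$.

### C.2 The region $c>v$

Insert $w=\alpha(c)\exp(i\mu\int q\,dc)$ into Eq. (C.1). The terms of order $\mu^2$ and $\mu$ vanish if

$$
P(q)\equiv\kappa^2q^4-(c^2-\beta)q^2+1=0,\qquad \alpha\propto(\partial_qP)^{-1/2}.
$$

With $R_\pm=\sqrt{c^2-\beta\pm2\kappa}$, the four roots are $\pm q_s$ and $\pm q_f$, where

$$
q_s=\frac{R_+-R_-}{2\kappa}=\frac2{R_++R_-},\qquad q_f=\frac{R_++R_-}{2\kappa},\qquad |\alpha|=|qR_+R_-|^{-1/2}.
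\tag{C.3}
$$

They are real and distinct for $c>v$. At large $c$ the slow solutions have $q_s\simeq1/c$ and $\alpha\simeq c^{-1/2}$. The fast solutions have $q_f\simeq c/\kappa$ and $\alpha\propto c^{-3/2}$.

We now control the error on $c\ge c_0$, for a fixed $c_0>v$. All four functions $w_a$ have residual $\mathcal Lw_a=O(c^{-3/2})$, uniformly for large $\mu$. For the slow pair this uses the cancellation $[c^2(c^{-1/2})']'+\frac14c^{-1/2}=0$.

Define coefficients $y_a(c)$ by $\mathcal J^{(k)}=\sum_ay_aw_a^{(k)}$ for $k=0,\dots,3$. Equation (C.1) gives

$$
\sum_ay_a'w_a^{(k)}=0\quad(k\le2),\qquad \gamma^2\sum_ay_a'w_a'''=-\sum_ay_a\,\mathcal Lw_a .
$$

Since $w_a^{(k)}=(i\mu q_a)^kw_a[1+O(\mu^{-1})]$ uniformly, this is a Vandermonde system at leading order. Its solution obeys

$$
|y_a'|\le\frac{\rm const}\mu\,|\alpha_a|\sum_b|y_b|\,|\mathcal Lw_b|\le\frac{\rm const}{\mu\,c^2}\,\|y\| .
\tag{C.4}
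$$

By Gronwall's inequality, $y$ has a limit at infinity and differs from it by $O(\|y(\infty)\|/\mu)$. Condition (C.2) sets the limits of the fast coefficients to zero and fixes the slow ones.

For $0\le v<1$ we may take $c_0=1$. Then

$$
J=\frac{Bj_-}{\sqrt{2\mu}}\;\mathcal T\,e^{i\mu\Theta}\left[1+O(\mu^{-1})\right],\qquad \mathcal T^2=\frac1{q_sR_+R_-}\bigg|_{c=1},
\tag{C.5}
$$

with $\Theta$ as in Eq. (4.4).

For $v>0$ we have, up to exponentially small relative corrections, $|A|=1$, $|B|=e^{-\pi v^2/4\gamma}$, $|j_-|=\sqrt{2\pi}$ and $\mathcal D=iAJ^*/\sqrt{2\mu}$. Equation (3.7) then gives the first line of Eq. (4.3), and comparison with Eq. (3.11) gives Eq. (4.4).

### C.3 Crossing the turning point

For $v>1$ we must continue the solution through $c=v$, where $R_-^2=c^2-v^2$ has a simple zero. Because $\beta<2\kappa$, the function $R_+$ is real and nonzero. The pairs $\{q_s,q_f\}$ and $\{-q_s,-q_f\}$ therefore stay apart.

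We use two standard results on analytic systems with a large parameter [20, §§25–29]:

1. Near a point where the leading eigenvalues form two disjoint groups, the system can be block-diagonalized by an invertible transformation with a uniform asymptotic expansion.
2. Suppose the leading matrix of a $2\times2$ block is not diagonalizable at that point, and its discriminant has a simple zero there. After its trace is removed, the block reduces to Airy's equation by a transformation of the same kind.

Both apply here, since the leading matrix of Eq. (C.1) is a companion matrix.

Fix a small $\delta>0$. By Section C.2, at $c=v+\delta$ the solution is the single travelling wave $q_s$, up to relative errors $O(\mu^{-1})$. In its block it is thus a multiple of ${\rm Bi}(\xi)\pm i\,{\rm Ai}(\xi)$, where $\xi$ is the Airy variable. The modulus of this function is $\pi^{-1/2}|\xi|^{-1/4}$ as $\xi\to-\infty$, and $\pi^{-1/2}\xi^{-1/4}e^{2\xi^{3/2}/3}$ as $\xi\to+\infty$. The wave therefore continues into the WKB solution that grows toward smaller $c$, with a coefficient of the same modulus.

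For $c<v$, all four roots have

$$
|{\rm Im}\,q|=\frac{\sqrt{v^2-c^2}}{2\kappa},\qquad |q|=\kappa^{-1/2}.
$$

No error term can thus grow faster than the main term. Once this common growth is factored out, the argument of Eq. (C.4) applies again on $[1,v-\delta]$. We obtain

$$
|J|=\sqrt{\frac\pi\mu}\;|B|\left(\frac{\sqrt\kappa}{R\sqrt{v^2-1}}\right)^{1/2}\exp\left[\frac1{2\gamma}\int_1^v\sqrt{v^2-c^2}\,dc\right]\left[1+O(\mu^{-1})\right].
\tag{C.6}
$$

Since $-\log|B|=\frac1{2\gamma}\int_{-v}^v\sqrt{v^2-c^2}\,dc$ up to exponentially small terms, this gives Eq. (1.1) and the second line of Eq. (4.3).

As a check, take $\beta=0$ and $\kappa$ large. Equation (C.6) reduces to

$$
|J|\simeq\sqrt{\frac\pi{2\mu}}\;\kappa^{-1/4}\exp\left(-\frac{\pi\mu}4-\sqrt{\frac\mu{2\gamma}}\right).
$$

Applying Stirling's formula term by term to the exact series (3.8), with $z=2$ in Eq. (3.10), gives the same prefactor and the same exponent.
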